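\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrel{\mathop:}=}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\scrc}{\mathscr{C}}

\title{Causally plain spacetimes without timelike geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study curves of maximal length in spacetimes with continuous metrics. If the metric is Lipschitz, such a curve is either timelike or null, and the known exceptions at lower regularity involve causal bubbles. We show that excluding bubbles does not restore this dichotomy. In every dimension at least two, every continuous spacetime metric can be approximated by causally plain metrics for which every locally maximizing curve is null on an open dense set of times. These spacetimes have no timelike geodesics at all, although they may be taken to be globally hyperbolic. We also show that maximizers of mixed character occur for causally plain metrics of every H\"older exponent less than one.
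\end{abstract}
\maketitle

\section{Introduction}
The motion of a freely falling observer in a spacetime $(M,g)$ is found by maximizing the proper time
\[
L_g(\gamma)=\int_a^b\sqrt{-g(\dot\gamma,\dot\gamma)}\,dt
\]
over causal curves $\gamma$ with given endpoints. When $g$ is smooth and globally hyperbolic, the theorem of Avez and Seifert provides a maximizer between any two causally related points. This maximizer solves the geodesic equation, so it has a \emph{causal character}: it is timelike throughout or null throughout.

Metrics which are only continuous arise in the study of extensions of spacetimes, see for example Sbierski~\cite{Sbierski}. There is then no geodesic equation, and geodesics are defined to be locally maximizing causal curves. S\"amann~\cite{Samann} proved that maximizers still exist in the globally hyperbolic case. Graf and Ling~\cite{GL} showed that they have a causal character if $g$ is locally Lipschitz, and Lange, Lytchak, and S\"amann~\cite{LLS} showed that they can then be parametrized as $C^{1,1}$ curves.

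Below Lipschitz regularity, causality itself can degenerate. Chru\'sciel and Grant~\cite{CG} found H\"older metrics for which the causal future of a point contains an open set, called a \emph{bubble}, that no smooth timelike curve from the point can reach; see also~\cite{GKSS}. Their spacetimes contain maximizers which are null at first and timelike afterwards, see Kunzinger and S\"amann~\cite{KS} and S\"amann and Steinbauer~\cite{SS}. Metrics without bubbles are called \emph{causally plain}. They include the Lipschitz metrics, and the basic results of causality theory hold for them~\cite{CG}. Strongly causal, causally plain spacetimes are basic examples of Lorentzian length spaces~\cite{KS}. In that theory, causal character of maximizers is obtained from a separate regularity hypothesis. As far as we know, it has remained open whether causal plainness implies causal character, and even whether a continuous metric must have any timelike geodesic.

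We answer both questions in the negative. In section~\ref{sec:character} we give, for each $\alpha<1$, a causally plain $C^{0,\alpha}$ metric with an open set of chronologically related pairs of points all of whose maximizers contain a null segment (theorem~\ref{thm:holder}). So the theorem of Graf and Ling is sharp on the H\"older scale even among causally plain metrics. Our main result is theorem~\ref{thm:main} in section~\ref{sec:none}. It states that on any spacetime there is a dense set of causally plain continuous metrics for which \emph{every} geodesic is null on an open dense set of times. We also find that a generic continuous metric near the Minkowski metric has no geodesic with a continuous timelike tangent (corollary~\ref{cor:generic}). Section~\ref{sec:limits} contains the limit arguments which we need.

Three devices in the proofs have been used before. Altering the light cones in a non-Lipschitz way near a null curve is the mechanism of~\cite{CG}. The other two are due, for one-dimensional problems with continuous Lagrangians, to Gratwick and Preiss~\cite{GP} and Gratwick~\cite{Gratwick}: a curve whose direction changes slowly from scale to scale is made extremal by a weight which favours it, and singularities are inserted one after another with summable errors. Those papers produce one singular minimizer. Here we must control all maximizers at once, and we do so by showing that a fine array of small ``traps'' diverts every maximizer which crosses it in a suitable direction.

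\subsection{Notation and terminology}
A \emph{spacetime} is a smooth manifold of dimension $1+d\ge2$ with a continuous, time-oriented Lorentzian metric. A Lipschitz curve on a compact interval is \emph{causal}, \emph{timelike}, or \emph{null} if its tangent is future-directed and of that type almost everywhere. It is \emph{strictly timelike} if it is piecewise $C^1$ and all its one-sided tangents are future-directed and timelike. A strictly timelike curve remains so under uniformly small changes of the curve, its tangent, and the metric.

A causal curve is a \emph{maximizer} if no causal curve with the same endpoints is longer. It is a \emph{geodesic} if each parameter has a neighbourhood on which the curve is a maximizer within some open subset of the spacetime. A \emph{classical geodesic} is a reparametrized solution of the geodesic equation in a region where the metric is smooth.

A causal curve is \emph{forward approximable} if it is a uniform limit of strictly timelike curves with the same initial point. It is \emph{backward approximable} if the same holds with the final point. We shall prove causal plainness in the strong form that every causal curve is forward and backward approximable. This excludes bubbles, in the sense of~\cite{CG}, in every open subset.

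Points of $\R^{1+d}$ are written $z=(t,X)$, and $\eta\df-dt^2+|dX|^2$. We write $|\cdot|$ for the euclidean norm of a vector and the operator norm of a bilinear form, $\|\cdot\|_\infty$ for the supremum norm, $B_R$ for the open ball of radius $R$ about $0$, and $e_1$ for the first basis vector of $\R^d$. A continuous metric $g$ on an open set $O\subseteq\R^{1+d}$, time-oriented by $\partial_t$, is \emph{admissible} if $\|g-\eta\|_\infty\le1/2$. In this case
\[
q_g(z,V)\df-g_z\big((1,V),(1,V)\big)
\]
is concave in $V\in\R^d$, we have $q_g(z,0)\ge1/2$, and $q_g(z,V)\ge0$ implies $|V|\le2$. We then always parametrize causal curves as $\gamma(t)=(t,X(t))$, $t\in[a,b]$, and call $\dot X$ the \emph{velocity}. The distance between two such curves is $|a-a'|+|b-b'|+\|X-X'\|_\infty$, where $X$ and $X'$ are extended by constants. Any sequence of such curves in a compact set has a convergent subsequence.

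\section{Limits and approximation of causal curves}
\label{sec:limits}
Maximality need not pass to limits when the metric varies, so we use a weaker property which does.

\begin{definition}
A causal curve is a \emph{weak maximizer} if none of its subarcs is shorter than a strictly timelike curve with the same endpoints.
\end{definition}

\begin{lemma}
\label{lem:limit}
Let $g$ and $g_m$ be admissible on $O$. Let $N_m\subseteq\R$ be finite unions of open intervals, with measure tending to $0$, such that for each compact $K\subseteq O$,
\[
\sup\{|g_m-g|(t,X):(t,X)\in K,\ t\notin N_m\}\to0.
\]
Let $\gamma_m$ be $g_m$-causal curves converging to a curve $\gamma$ in $O$.

Then $\gamma$ is $g$-causal and $L_g(\gamma)\ge\limsup L_{g_m}(\gamma_m)$. If each $\gamma_m$ is a weak maximizer for $g_m$, then $\gamma$ is a weak maximizer for $g$.
\end{lemma}
\begin{proof}
For $\delta>0$ let $F_\delta(t,V)\df(q_g(\gamma(t),V)+\delta)^{1/2}$, with value $-\infty$ where the radicand is negative. This is concave and upper semicontinuous in $V$, and bounded above. Let $V_m$ be the velocity of $\gamma_m$, replaced by $0$ on $N_m$ and outside the domain of $\gamma_m$. Then $V_m$ converges weakly in $L^2$ to the velocity $\dot X$ of $\gamma$, and for large $m$ we have $\int F_\delta(t,V_m)\ge L_{g_m}(\gamma_m)-o(1)$. By the lemmas of Mazur and Fatou, $\int F_\delta(t,\dot X)\ge\limsup L_{g_m}(\gamma_m)\ge0$. Letting $\delta\to0$ gives the first statement.

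Suppose that the $\gamma_m$ are weak maximizers, and that a strictly timelike curve $\alpha$ from $\gamma(a)$ to $\gamma(b)$ is longer than $\gamma|_{[a,b]}$. By shortening $[a,b]$ slightly and adding a small affine function to $\alpha$, we may assume that $[a,b]$ lies in the interior of the domain of $\gamma$. Let $\alpha_m$ start at $\gamma_m(a)$, with velocity $0$ on $N_m$ and with the velocity of $\alpha$ plus a constant $c_m$ elsewhere. Choose $c_m$ so that $\alpha_m$ ends at $\gamma_m(b)$. Then $c_m\to0$, so $\alpha_m$ is strictly $g_m$-timelike for large $m$, and $L_{g_m}(\alpha_m)\to L_g(\alpha)$. Hence
\[
L_g(\alpha)\le\limsup L_{g_m}(\gamma_m|_{[a,b]})\le L_g(\gamma|_{[a,b]}),
\]
which is a contradiction.
\end{proof}

We recall a standard fact, for which see~\cite[Chapter~5]{ONeill} and, for Lipschitz curves,~\cite{Minguzzi}. A point near which $g$ is smooth has arbitrarily small \emph{convex} neighbourhoods $W$. Any two points of $W$ are joined in $W$ by a unique classical geodesic, which depends smoothly on them. If they are joined by a causal curve in $W$, then this geodesic is causal, and is the unique longest causal curve between them in $W$.

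\begin{lemma}
\label{lem:smooth}
Let $g$ be admissible, and let $\gamma$ be a weak maximizer of positive length near which $g$ is smooth.

Then $\gamma$ is a timelike classical geodesic. Moreover, each interior time has a neighbourhood $I$ such that weak maximizers converging to $\gamma$ are eventually timelike classical geodesics on $I$, and converge in $C^1(I)$.
\end{lemma}
\begin{proof}
Consider a subarc of a weak maximizer in a convex neighbourhood. If the classical geodesic between its endpoints is timelike, then the subarc is at least as long as this geodesic, and so coincides with it. This applies to any such subarc of positive length, and the first statement follows by covering $\gamma$ with overlapping subarcs. It also applies to any subarc close to a short timelike classical geodesic, which gives the second statement.
\end{proof}

The next two lemmas will be used to check causal plainness.

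\begin{lemma}
\label{lem:approx}
Let $\gamma\colon[a,b]\to M$ be a causal curve in a spacetime.

Then $\gamma$ is forward approximable if either of the following holds:
\begin{enumerate}
\item[(i)] for each $c\in[a,b)$ there is $c'>c$ such that $\gamma|_{[c,c']}$ is forward approximable;
\item[(ii)] the metric is smooth near $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A concatenation of two forward approximable curves is forward approximable. Indeed, approximate the second by a strictly timelike curve. The initial point of this curve may be moved slightly, so it can be joined to any sufficiently good approximation of the first. Also, if $\gamma|_{[a,c']}$ is forward approximable for all $c'<c$, then so is $\gamma|_{[a,c]}$. So there is a largest $c$ for which $\gamma|_{[a,c]}$ is forward approximable, and it equals $b$.

(ii) By (i) we may assume that $g$ is admissible and Lipschitz, and $\gamma=(t,X)$. Let $\theta(t)\df\delta e^{C(t-a)}$, and define $Y$ by $Y(a)=X(a)$ and $\dot Y=(1-\theta)\dot X$. Then $|Y-X|\le2\theta/C$. If $C$ is large and then $\delta$ is small, concavity gives
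\[
q_g((t,Y),\dot Y)\ge\theta/2-10\operatorname{Lip}(g)\theta/C\ge\delta/4 .
\]
By concavity and continuity, all sufficiently fine piecewise affine interpolants of $(t,Y)$ are strictly timelike. Now let $\delta\to0$.
\end{proof}

\begin{lemma}
\label{lem:open}
Let $g$ be admissible on $O$, with all causal curves forward and backward approximable. Let $K\subseteq O$ be compact and $\ell>0$.

Then the following holds for all admissible $\tilde g$ with $\|\tilde g-g\|_\infty$ small enough. Every $\tilde g$-causal curve in $K$ lies within distance $\ell$ of a strictly $\tilde g$-timelike curve with the same initial point, and of one with the same final point.
\end{lemma}
\begin{proof}
Otherwise there are $g_m\to g$ and $g_m$-causal curves $\gamma_m$ in $K$ for which, say, the statement about initial points fails. By lemma~\ref{lem:limit} we may assume that they converge to a $g$-causal curve $\gamma$, possibly a single point. Choose a strictly timelike curve within $\ell/2$ of $\gamma$ with the same initial point. For large $m$, its translate starting at the initial point of $\gamma_m$ is strictly $g_m$-timelike and within $\ell$ of $\gamma_m$, which is a contradiction.
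\end{proof}

\section{Failure of causal character}
\label{sec:character}
\begin{Question}
Let $(M,g)$ be globally hyperbolic and causally plain. Is every maximizer either timelike or null?
\end{Question}

\begin{theorem}
\label{thm:holder}
Let $d\ge1$ and $\alpha\in(0,1)$.

Then there exist a globally hyperbolic, causally plain $C^{0,\alpha}$ metric on $\R^{1+d}$, smooth except at two points and equal to $\eta$ off a compact set, and non-empty open sets $P,Q$ with the following property. Any $p\in P$ and $p'\in Q$ are joined by a strictly timelike curve, but every maximizer from $p$ to $p'$ contains a null segment.
\end{theorem}

We prove this in a form which tolerates perturbations of the metric, since the example is also the building block of section~\ref{sec:none}.

\subsection{Construction of the metric}
We prolong a null segment in both directions, and widen the light cones in two very thin horns around the prolongations. A curve can collect proper time in the horns. In order to be timelike between them it must fall behind the null segment, and so miss the narrow end of a horn. The horns are so thin that this loses more than it gains.

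Define
\[
Z\df te_1-X,\qquad s\df\max\{|t|-1,0\},\qquad\sigma\df\{Z=0,\ |t|\le1\}.
\]
We call the null line $\{Z=0\}$ the \emph{axis}, and the endpoints $\pm(1,e_1)$ of $\sigma$ the \emph{tips}. Fix smooth non-increasing functions $\chi,\vartheta\colon[0,\infty)\to[0,1]$ which vanish on $[1,\infty)$, with $\chi=1$ on $[0,1/2]$ and $\vartheta=1$ on $[0,0.99]$. For an integer $k\ge1$ and $\lambda\in(0,1/2]$, let $N\df2k+3$ and
\[
\psi\df\begin{cases}s^{2k}\,\vartheta(s/\lambda)\,\chi(|Z|/s^N)&s>0,\\0&s=0;\end{cases}
\qquad h_{k,\lambda}\df\eta-\psi\,dt^2 .
\]
Then $h\df h_{k,\lambda}$ is continuous, is smooth except at the tips, and satisfies $\|h-\eta\|_\infty\le\lambda^{2k}$. Along any curve,
\begin{equation}
\label{eq:q}
q_h=2\dot Z_1-|\dot Z|^2+\psi .
\end{equation}
Let $c_k\df(10k+10)^{-2}$, and define the open sets
\[
U_\pm\df\{\pm t>1,\ s<0.99\lambda,\ \chi(|Z|/s^N)>c_k\}.
\]

\subsection{Maximality}
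\begin{lemma}
\label{lem:force}
Let $\lambda$ be sufficiently small, depending only on $k$. Let $g$ be a continuous metric on $B_{30}$ such that
\begin{equation}
\label{eq:close}
|g-h_{k,\lambda}|\le10^{-3}\min\{1,\dist(\cdot,\sigma)\}^N .
\end{equation}

Then $\sigma$ is $g$-null, and every $g$-maximizer from a point of $U_-$ to a point of $U_+$ contains $\sigma$.
\end{lemma}
\begin{proof}
The metric $g$ is admissible and equals $\eta$ on $\sigma$. Below, $C$ denotes constants depending only on $k$. Let $\gamma$ be a maximizer as in the statement. Let $-1-s_-$ be the supremum of the times at which $\gamma\in U_-$, and $1+s_+$ the infimum of the times at which $\gamma\in U_+$. Put
\[
J\df[-1-s_-,1+s_+],\qquad r\df\max\{s_-,s_+\}<0.99\lambda .
\]
At the endpoints of $J$ we have $|Z|\le s_\pm^N$, and in its interior $\psi\le c_ks^{2k}$ along $\gamma$. By~\eqref{eq:q}, almost everywhere on $J$,
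\begin{equation}
\label{eq:basic}
0\le q_g\le2\dot Z_1-|\dot Z|^2+\psi+5|g-h| .
\end{equation}
Let $D\df\max_J|Z|$. On $J$ we have $\dist(\gamma,\sigma)\le D+2r$, so $|g-h|\le10^{-3}(D+2r)^2$. Integrating~\eqref{eq:basic} over $J$, which has length at most $3$, we obtain
\[
D\le r+\Big(3\int_J|\dot Z|^2\Big)^{1/2}\le Cr+D/2 .
\]
Hence $D\le Cr$. If $r=0$, this says that $\gamma|_J=\sigma$, as required. We suppose that $r>0$ and find a longer curve.

First we bound the length of $\gamma|_J$. By~\eqref{eq:close} we now have $|g-h|\le Cr^N$ along it. Wherever $|Z_1|\ge r^N$ we have $\psi=0$, and so $\dot Z_1\ge-Cr^N$ by~\eqref{eq:basic}. Since $|Z_1|\le r^N$ at both ends of $J$, it follows that $|Z_1|\le Cr^N$ throughout $J$. We apply~\eqref{eq:basic} and the Cauchy--Schwarz inequality on each of the three intervals into which $\pm1$ divide $J$. This gives
\begin{equation}
\label{eq:upper}
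L_g(\gamma|_J)\le\frac1{10}\,\frac{s_-^{k+1}+s_+^{k+1}}{k+1}+Cr^{k+3/2}.
\end{equation}

The competitor follows $\sigma$ on $[-1,1]$. If $s_+=0$, it has then reached $\gamma(1+s_+)$. If $s_+>0$, it continues along the axis until $s=(1-1/N)s_+$, and then goes to $\gamma(1+s_+)$ along a straight segment. It is defined in the same way for $t\le-1$.

At the point of the last segment where $s=(1-\theta/N)s_+$, $\theta\in[0,1]$, the value of $|Z|$ is $1-\theta$ times its final value. Since $(1-\theta/N)^N\ge1-\theta$, the ratio $|Z|/s^N$ is at most its final value. Hence $\psi\ge c_k(s_+/2)^{2k}$ on the segment. There we also have $|\dot Z|\le Ns_+^{2k+2}$ and $|g-h|\le Cs_+^N$, so the segment is $g$-timelike if $\lambda$ is small. On the part of the axis which we use, $q_g\ge s^{2k}-Cs^N\ge(3s^k/4)^2$. So the competitor is causal. Since $(1-1/N)^{k+1}\ge1/2$, its length is at least
\[
\frac38\,\frac{s_-^{k+1}+s_+^{k+1}}{k+1}.
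\]
For small $\lambda$ this exceeds the right-hand side of~\eqref{eq:upper}, which is a contradiction.
\end{proof}

\subsection{Causal plainness}
\begin{definition}
A spacetime metric is \emph{tame} if it is smooth except at finitely many points, near each of which it agrees in suitable smooth coordinates with a constant multiple of some $h_{k,\lambda}$ near a tip.
\end{definition}

\begin{lemma}
\label{lem:tame}
Let $g$ be tame.

Then every causal curve is forward and backward approximable.
\end{lemma}
\begin{proof}
Since $h=h_{k,\lambda}$ is invariant under $z\mapsto-z$, it suffices to consider forward approximation. By lemma~\ref{lem:approx} we need only treat a short $h$-causal curve $\gamma$ starting at a tip. If it starts at $-(1,e_1)$, then it lies in $\{|t|\le1\}$, where $h=\eta$, and we apply lemma~\ref{lem:approx} to $\eta$.

Suppose that it starts at $(1,e_1)$, and that $s\le\lambda/2$ along it. Translation by $\delta(1,e_1)$ preserves $Z$ and increases $s$, so for small $\delta>0$ it does not decrease $\psi$ along $\gamma$. The translated curve is therefore causal, and it avoids the tips. By lemma~\ref{lem:approx} it lies within $\delta$ of a strictly timelike curve starting at $(1+\delta)(1,e_1)$. Translate this last curve by $(0,-\delta'e_1)$, where $\delta'\in(0,\delta)$ is so small that it remains strictly timelike. The segment from the tip to its new initial point is $\eta$-timelike, and hence $h$-timelike. The concatenation is strictly timelike, and converges to $\gamma$ as $\delta\to0$.
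\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:holder}]
Choose $k$ with $2k/N\ge\alpha$, and take $h=h_{k,\lambda}$ with $\lambda$ as in lemma~\ref{lem:force}. The sets $\{t=\text{const}\}$ are Cauchy hypersurfaces, so $h$ is globally hyperbolic. It is causally plain by lemma~\ref{lem:tame}.

We have $\psi\le s^{2k}$ and $|\nabla\psi|\le Cs^{-3}$. Consider two points near a tip at distance $\delta$, and let $s$ be the larger of their two values of $s$. If $\delta\ge s^N$, the values of $\psi$ differ by at most $s^{2k}\le\delta^{2k/N}$. Otherwise they differ by at most $Cs^{-3}\delta\le C\delta^{2k/N}$. So $h\in C^{0,\alpha}$.

For small $\delta>0$ the line $Z=\delta te_1$ is $\eta$-timelike and meets both $U_-$ and $U_+$. Let $P\subseteq U_-$ and $Q\subseteq U_+$ be small balls centred on this line, and apply lemma~\ref{lem:force} with $g=h$.
\end{proof}

\section{Absence of timelike geodesics}
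\label{sec:none}
\begin{Question}
Let $(M,g)$ be globally hyperbolic and causally plain. Does it contain at least one timelike geodesic?
\end{Question}

\begin{theorem}
\label{thm:main}
Let $(M,g_0)$ be a spacetime, and let $\mathscr U$ be a neighbourhood of $g_0$ in the fine (Whitney) $C^0$ topology.

Then there exists a causally plain continuous metric $g\in\mathscr U$ such that every geodesic of $g$ is null on an open dense subset of its parameter interval. In particular $(M,g)$ has no timelike geodesic. If $g_0$ is globally hyperbolic, then $g$ may be chosen to be globally hyperbolic.
\end{theorem}

\begin{remark}
In the globally hyperbolic case, any two chronologically related points are joined by a maximizer of positive length~\cite{Samann}. By the theorem, all of this length is collected on a nowhere dense set of times. So no maximizer, however short, can be parametrized by proper time.
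\end{remark}

We shall make every maximizer of positive length pass through a small copy of the example of section~\ref{sec:character}. Since we may change the metric only slightly, we can use that example only to attract curves which already move at nearly the speed of light. So we first insert smooth perturbations which force every maximizer to reach such a speed for a moment. Both insertions are made by the same argument.

\subsection{Traps}
Let $h$ be admissible on $\R^{1+d}$ with $\spt(h-\eta)$ compact, and let $v$ be a future-directed $\eta$-unit timelike vector. The \emph{excess} of an $h$-causal curve $\gamma$ on $[a,b]$ is
\[
E_v(\gamma)\df L_h(\gamma)+\eta\big(v,\gamma(b)-\gamma(a)\big).
\]
It is additive under concatenation. By the reverse Cauchy--Schwarz inequality, it is non-positive on arcs along which $h=\eta$.

\begin{definition}
A \emph{trap} consists of such a metric $h$ and two bounded open sets $U_\pm$, its \emph{gates}. A curve is \emph{caught} if it meets both gates. Let $E^*(v)$ be the supremum of $E_v$ over the causal curves which are not caught. The trap is \emph{effective} for $v$ if there is a strictly timelike curve $\alpha$, starting earlier and ending later than every point of $\spt(h-\eta)$, such that $E_v(\alpha)>E^*(v)$.
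\end{definition}

We have $E^*(v)\ge0$. A curve of positive excess may be cut off at its first and last visits to $\spt(h-\eta)$ without decreasing its excess. Hence $E^*$ is continuous, and an effective trap remains effective, with the same $\alpha$, for all nearby $v$. To each effective trap we assign a \emph{radius} $R$ such that $\spt(h-\eta)$, the gates, and $\alpha$ lie in $B_{R/10}$. A curve of speed at most $2$ between the gates then stays in $B_R$. We write
\[
v_\beta\df(\cosh\beta,\,e_1\sinh\beta).
\]

\begin{lemma}
\label{lem:horn}
Let $\beta$ be sufficiently large, and $\lambda\df e^{-2\beta/5}$.

Then $h_{1,\lambda}$, with the gates $U_\pm$ of section~\ref{sec:character}, is effective for $v_\beta$, with radius $30$.
\end{lemma}
\begin{proof}
Here $N=5$ and $c_1=1/400$. We have
\[
-\eta(v_\beta,z)=te^{-\beta}+Z_1\sinh\beta,\qquad e^{-\beta}=\lambda^{5/2},\qquad\sinh\beta\le\lambda^{-5/2}.
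\]
For small $\delta>0$ the segment $Z=\delta te_1$, $|t|\le2$, is strictly timelike. As $\delta\to0$ its excess tends to
\[
2\int_0^\lambda s\,\vartheta(s/\lambda)^{1/2}\,ds-4\lambda^{5/2}\ge0.98\lambda^2-4\lambda^{5/2}.
\]

Now let $\gamma$ be causal. Let $J_\pm$ be the interval, possibly empty, between its first and last visits to $\spt\psi\cap\{\pm t\ge1\}$. The rest of $\gamma$ has non-positive excess. The length of $J_\pm$ is at most $\lambda$, and $|Z_1|\le\lambda^5$ at its endpoints. By~\eqref{eq:q} and the Cauchy--Schwarz inequality,
\[
E_{v_\beta}(\gamma|_{J_\pm})\le\lambda^{1/2}\Big(4\lambda^5+\int_{J_\pm}\psi\Big)^{1/2}+2\lambda^{5/2}.
\]
The integral is always at most $\lambda^3/3$. If $\gamma$ misses $U_\pm$, it is at most $\lambda^3/1200+\lambda^3/100\le\lambda^3/81$. Hence
\[
E^*(v_\beta)\le(3^{-1/2}+1/9)\lambda^2+O(\lambda^{5/2})\le0.69\lambda^2+O(\lambda^{5/2}),
\]
and the result follows.
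\end{proof}

The second trap is effective for a prescribed direction, and forces a large speed.

\begin{lemma}
\label{lem:lane}
Let $b\ge0$, $\beta_0>0$, and $\epsilon\in(0,1/12)$.

Then there is a trap $h=\Omega^2\eta$, with $\Omega$ smooth and $1\le\Omega\le1+\epsilon$, which is effective for $v_b$, and for which every straight segment from $U_-$ to $U_+$ is timelike with speed greater than $\tanh\beta_0$.
\end{lemma}
\begin{proof}
Let $\kappa\df\epsilon/20$, and for $u\in[-1,1]$ define
\[
\beta(u)\df\min\{\beta_0+1,\ \kappa\log(1/|u|)\},\qquad\Gamma(u)\df\int_0^uv_{b+\beta(u')}\,du' .
\]
So $\Gamma$ is a strictly timelike curve parametrized by $\eta$-proper time. We first show that each subarc is nearly as long as its chord. Let $I\subseteq[-1,1]$ be a closed interval of length $|I|>0$, and $\mu\df\max_I|u|$. On $I$ we have $0\le\beta(u)-\beta(\mu)\le\kappa\log(\mu/|u|)$. If $0\notin I$, the mean of $(\mu/|u|)^\kappa-1$ over $I$ is at most its mean $\kappa/(1-\kappa)$ over $[0,\mu]$. If $0\in I$, it is at most twice this. Hence
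\begin{equation}
\label{eq:mean}
\int_Ie^{\beta}\le(1+4\kappa)e^{\beta(\mu)}|I|,\qquad\int_Ie^{-\beta}\le e^{-\beta(\mu)}|I| .
\end{equation}
The $\eta$-length of the chord of $\Gamma|_I$ is therefore
\begin{equation}
\label{eq:chord}
\Big(\int_Ie^\beta\int_Ie^{-\beta}\Big)^{1/2}\le(1+2\kappa)|I|<(1+\epsilon)|I| .
\end{equation}

If $\Omega=1+\epsilon$ on $\Gamma$, then the excess of $\Gamma|_I$ for $v_b$ is
\[
e(I)\df(1+\epsilon)|I|-\int_I\cosh\beta\le\epsilon|I| .
\]
Let $G\df\max_Ie(I)$. By~\eqref{eq:mean}, $G\ge e([-1,1])\ge2\epsilon-8\kappa=1.6\epsilon$. So every interval which attains the maximum contains $[-1/2,1/2]$.

Choose $u_0\in(0,1/2)$ such that $\beta=\beta_0+1$ on $[-u_0,u_0]$. Let $U_\pm$ be balls about $\Gamma(\pm u_0)$, so small that the statement about segments holds. Let $\Omega_m$ be a decreasing sequence of smooth functions with values in $[1,1+\epsilon]$, equal to $1+\epsilon$ on $\Gamma$ and to $1$ at distance at least $1/m$ from $\Gamma$. We claim that $h_m\df\Omega_m^2\eta$ is effective for some $m$.

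Suppose not. An arc $\Gamma|_I$ with $e(I)=G$, prolonged at both ends by segments parallel to $v_b$, is strictly timelike and has excess at least $G$. So for each large $m$ there is a causal curve $\gamma_m$ which is not caught, has endpoints in $\spt(\Omega_m-1)$, and has $h_m$-excess at least $G-1/m$. A subsequence converges to a causal curve $\gamma$, which joins the endpoints of some $\Gamma|_I$. Since the gates are open, $\gamma$ is not caught. Apply lemma~\ref{lem:limit} with a fixed metric $h_{m_0}$, using $\Omega_m\le\Omega_{m_0}$ for $m\ge m_0$, and then let $m_0\to\infty$. We find that $\gamma$ has excess at least $G$, when its $\eta$-length is weighted by $1+\epsilon$ on $\Gamma$ and by $1$ elsewhere.

As graphs over $t$, the curves $\gamma$ and $\Gamma$ have the same velocity at almost every time at which they meet. By~\eqref{eq:chord}, each excursion of $\gamma$ away from $\Gamma$ has strictly smaller weighted length than the arc of $\Gamma$ which it replaces. So the weighted excess of $\gamma$ is at most $e(I)$, with equality only if $\gamma=\Gamma|_I$. It follows that $e(I)=G$ and $\gamma=\Gamma|_I$. But then $\gamma$ passes through $\Gamma(\pm u_0)$, which is a contradiction.
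\end{proof}

\subsection{Insertion of the traps}
Throughout this subsection we fix an open set $O\subseteq\R^{1+d}$, a compact set $K\subseteq O$, and $\ell>0$. For admissible $g$, let $\scrc(g)$ be the set of weak maximizers which lie in $K$ and have length at least $\ell$. It is compact by lemma~\ref{lem:limit}.

A \emph{frame} at $z$ is a linear map $A$ with $A^*g_z=\eta$ which preserves the half-space $\{t>0\}$. Thus $A$ preserves the horizontal hyperplane, and is unique up to an orthogonal map of it. There is a constant $C_0$, depending only on $d$, which bounds the norms of all frames of admissible metrics and of their inverses. For any future timelike vector $w$ at $z$, there is a frame for which $A^{-1}w$ is a multiple of some $v_b$ with $b\ge0$.

A \emph{copy} in a metric $g'$ of a trap $(h,U_\pm)$ of radius $R$ is an affine map $\Phi(\xi)=z+\rho A\xi$, where $\rho>0$ and $A$ preserves $\{t>0\}$, such that $\Phi^*g'=\rho^2h$ on $B_R$. It \emph{lies in} $V$ if $\Phi(B_R)\subseteq V$, and it \emph{catches} the curves which meet both sets $\Phi(U_\pm)$.

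The next lemma is the central step. A maximizer can shift sideways by a distance of order $\rho$ at a cost which is $o(\rho)$, whereas passing through a trap of size $\rho$ gains an amount of order $\rho$.

\begin{lemma}
\label{lem:array}
Let $\|g-\eta\|_\infty\le3/8$ on $O$, let $g$ be smooth on an open set $V\subseteq O$, and let $\epsilon\in(0,1/8]$. Suppose that each $\gamma\in\scrc(g)$ is a timelike classical geodesic near some interior time $t$ with $\gamma(t)\in V$, and that there are a frame $A$ at $\gamma(t)$ and a trap $h$ which is effective for the direction of $A^{-1}\dot\gamma(t)$, with $2C_0^2\|h-\eta\|_\infty\le\epsilon$.

Then there exist a metric $g'$, finitely many disjoint copies in $g'$ of these traps lying in $V$, and $\delta>0$, such that:
\begin{enumerate}
\item[(i)] $g'-g$ has compact support in $V$, and $\|g'-g\|_\infty\le\epsilon$;
\item[(ii)] $g'$ is smooth on $V$, except at the images of the singular points of the traps; and
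\item[(iii)] if $\tilde g$ is admissible and $\|\tilde g-g'\|_\infty\le\delta$, then every curve in $\scrc(\tilde g)$ is caught by one of the copies.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\gamma\in\scrc(g)$, choose an open ball $D$ about $\gamma(t)$ with closure in $V$, and extend $A$ to a continuous field of frames on $\overline D$. Effectiveness is an open condition. So by lemma~\ref{lem:smooth}, the same trap is effective for all curves of $\scrc(g)$ near $\gamma$ at all times near $t$. By compactness we obtain finitely many balls $D_i$, fields of frames $A_i$, traps $h_i$, and times $t_i$ with the following property. For each $\gamma\in\scrc(g)$ there is an $i$ such that $\gamma$ is a timelike classical geodesic near $t_i$, $\gamma(t_i)\in D_i$, and
\begin{equation}
\label{eq:served}
h_i\text{ is effective for the direction of }A_i(\gamma(t_i))^{-1}\dot\gamma(t_i).
\end{equation}
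Each $t_i$ may be chosen freely in an interval, so we take them to be distinct.

Let $R_1$ be $C_0$ times the largest radius of these traps. Fix a smooth function $\zeta\colon\R^{1+d}\to[0,1]$, supported in $B_{2R_1}$ and equal to $1$ near $\overline{B_{R_1}}$. For small $\rho>0$, call the points of $D_i\cap(\{t_i\}\times20R_1\rho\,\mathbb Z^d)$ \emph{centres}. For such a centre $z$, let $h_z$ be the push-forward of $\rho^2h_i$ by $\xi\mapsto z+\rho A_i(z)\xi$, and let $\zeta_z\df\zeta((\cdot-z)/\rho)$. Define
\[
g_\rho\df g+\sum_z\zeta_z\,(h_z-g).
\]
For small $\rho$ the summands have disjoint supports in $V$. Since $h_z$ differs from the constant metric $g_z$ by at most $\epsilon/2$, the metric $g_\rho$ satisfies (i) and (ii), and it has a copy of a trap at each centre. It suffices to show that for some small $\rho$ every curve in $\scrc(g_\rho)$ is caught. Indeed, (iii) then follows for $g'\df g_\rho$ from lemma~\ref{lem:limit}, because the gates are open.

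Suppose instead that, along a sequence $\rho\to0$, there are $\gamma_\rho\in\scrc(g_\rho)$ caught by no copy. We have $g_\rho=g$ outside the slabs $|t-t_i|<2R_1\rho$. So by lemma~\ref{lem:limit} we may assume that $\gamma_\rho\to\gamma\in\scrc(g)$. Choose $i$ as in~\eqref{eq:served}. Put $z_*\df\gamma(t_i)$ and $A_*\df A_i(z_*)$, and let $v$ be the unit vector in the direction of $A_*^{-1}\dot\gamma(t_i)$.

Choose $T_0>0$ such that $[t_i-T_0,t_i+T_0]$ contains no other $t_j$, and such that $\gamma$ is a timelike classical geodesic in a convex neighbourhood during this interval. Consider either of the two intervals on which $2R_1\rho\le|t-t_i|\le T_0$. There $\gamma_\rho$ is a weak maximizer for $g$, and so for small $\rho$ it is the classical geodesic between its endpoints. These geodesics converge in $C^1$ to the two halves of $\gamma$.

Now magnify by the factor $1/\rho$ about a centre nearest to $\gamma_\rho(t_i)$. The rescaled metrics converge locally uniformly to a metric $\bar g$ on $\R^{1+d}$. It has a copy $\xi\mapsto m+A_*\xi$ of $h_i$ at each $m\in\{0\}\times20R_1\mathbb Z^d$, and equals the constant metric $g_{z_*}$ elsewhere. A subsequence of the rescaled curves converges locally uniformly to a curve $\bar\gamma$ defined for all times, which has three properties. It is a weak maximizer for $\bar g$ on every compact interval, by lemma~\ref{lem:limit}. It is caught by no copy, since the gates are open. For $|t|\ge2R_1$ it consists of two rays parallel to $A_*v$, by the previous paragraph.

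We measure excess in the coordinates given by $A_*$. Since $\bar\gamma$ has speed at most $2$, it meets at most one of the balls $m+B_{R_1}$. Hence $\bar\gamma|_{[-T,T]}$ has excess at most $E^*(v)$ for every $T$. Take the curve $\alpha$ from the definition of effectiveness, placed in the copy at the origin, and join its endpoints to $\bar\gamma(\pm T)$ by straight segments. These segments lie in the region where $\bar g$ is constant, because all the copies occupy the same range of times. Each segment differs by a bounded vector from a multiple of $A_*v$ of order $T$. So for large $T$ it is timelike, and its excess is $O(1/T)$. We have thus joined $\bar\gamma(-T)$ to $\bar\gamma(T)$ by a strictly timelike curve of excess
\[
E_v(\alpha)-O(1/T)>E^*(v).
\]
This curve is longer than $\bar\gamma|_{[-T,T]}$, which is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:step}
Let $\|g-\eta\|_\infty\le1/4$ on $O$. Let $g$ be smooth off a relatively closed set $\Sigma\subseteq O$ which is a countable union of smooth null arcs.

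Then there is an open set $V$, with compact closure in $O\setminus\Sigma$, such that for each $\epsilon\in(0,1/8]$ the conclusion of lemma~\ref{lem:array} holds:
\begin{enumerate}
\item[(a)] with traps from lemma~\ref{lem:lane}, for any prescribed $\beta_0$; and also
\item[(b)] with traps $h_{1,\lambda}$ from lemma~\ref{lem:horn}, where each $\lambda$ is small enough for lemma~\ref{lem:force}.
\end{enumerate}
\end{lemma}
\begin{proof}
A causal curve has null tangent at almost every time at which it lies in $\Sigma$. So each $\gamma\in\scrc(g)$ has a subarc of positive length in $O\setminus\Sigma$. By lemma~\ref{lem:smooth} and the compactness of $\scrc(g)$, there is an open set $V$ with compact closure in $O\setminus\Sigma$ such that each $\gamma\in\scrc(g)$ has a subarc in $V$ which is a timelike classical geodesic. Now (a) follows from lemmas~\ref{lem:lane} and~\ref{lem:array}.

For (b), let $g_1$ be given by (a) with $\epsilon/2$ and a large $\beta_0$. Each $\gamma\in\scrc(g_1)$ is caught by a copy $\Phi(\xi)=z+\rho A\xi$ of some $\Omega^2\eta$. The subarc between the gates lies in $V$, where $g_1$ is smooth. It has positive length, since its chord is strictly timelike. So it is a timelike classical geodesic, and at some interior time its speed in the coordinates $\xi$ exceeds $\tanh\beta_0$. At that point $\Omega^{-1}A$ is a frame for $g_1$. After an orthogonal change of this frame, the direction of $\gamma$ is $v_\beta$ with $\beta>\beta_0$. Lemma~\ref{lem:horn} provides an effective trap with $\lambda\le e^{-2\beta_0/5}$ and $\|h_{1,\lambda}-\eta\|_\infty\le\lambda^2$. If $\beta_0$ was chosen large enough, we may therefore apply lemma~\ref{lem:array} to $g_1$ with $\epsilon/2$.
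\end{proof}

\subsection{Construction of the limit metric}
\begin{proof}[Proof of theorem~\ref{thm:main}]
If $g_0$ is globally hyperbolic, there is a globally hyperbolic metric with strictly wider light cones~\cite{Samann}. After shrinking $\mathscr U$, all its elements are then globally hyperbolic. So only the first statement needs proof, and by approximation we may assume that $g_0$ is smooth.

Cover $M$ by a locally finite family of relatively compact charts, with coordinates extending to their closures, in each of which $\|g_0-\eta\|_\infty\le1/8$ and $\partial_t$ is future-directed. We measure tensors on $M$ with a fixed Riemannian metric. Choose a continuous function $\varepsilon\colon M\to(0,1)$ such that any continuous $g$ with $|g-g_0|\le\varepsilon$ lies in $\mathscr U$ and satisfies $\|g-\eta\|_\infty\le1/4$ in each chart. Choose a sequence $(O_j,K_j,\ell_j)_{j\ge1}$, where $O_j$ is one of the charts, $K_j\subseteq O_j$ is compact, and $\ell_j>0$. We do this in such a way that for each chart $O$, compact $K\subseteq O$, and $\ell>0$, there is a $j$ with $O_j=O$, $K_j\supseteq K$, and $\ell_j\le\ell$.

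We construct tame metrics $g_j$, numbers $\delta_j>0$, and finite unions $\Sigma_j$ of compact smooth $g_j$-null arcs, such that $g_j$ is smooth off $\Sigma_j$. Let $\Sigma_0\df\emptyset$. Given $g_{j-1}$, apply lemma~\ref{lem:step}(b) with $(O_j,K_j,\ell_j)$ and $\Sigma_{j-1}\cap O_j$ to obtain $g_j$. Let $\Sigma_j$ be the union of $\Sigma_{j-1}$ and the segments $\Phi(\sigma)$, where $\Phi$ runs over the new copies. The set $V$ in that lemma does not depend on $\epsilon$, and its closure is compact and disjoint from $\Sigma_{j-1}$. So we may take $\epsilon$ so small that
\begin{equation}
\label{eq:small1}
|g_j-g_{j-1}|\le2^{-j}\min\{\varepsilon,\delta_1,\dots,\delta_{j-1}\},
\end{equation}
and so that for each of the finitely many copies $\Phi(\xi)=z+\rho A\xi$ from earlier stages,
\begin{equation}
\label{eq:small2}
|\rho^{-2}\Phi^*(g_j-g_{j-1})|\le2^{-j}10^{-3}\min\{1,\dist(\cdot,\sigma)\}^5\quad\text{on }B_{30}.
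\end{equation}
The metric $g_j$ is tame, since nothing has changed near the earlier tips. By lemmas~\ref{lem:tame}, \ref{lem:open}, and~\ref{lem:array}(iii), we can choose $\delta_j>0$ such that every continuous $\tilde g$ with $|\tilde g-g_j|\le\delta_j$ has the following two properties in $O_j$:
\begin{enumerate}
\item[(A$_j$)] every causal curve in $K_j$ lies within $\ell_j$ of a strictly timelike curve with the same initial point, and of one with the same final point;
\item[(B$_j$)] every weak maximizer in $K_j$ of length at least $\ell_j$ is caught by a copy from stage $j$.
\end{enumerate}

By~\eqref{eq:small1} the $g_j$ converge uniformly to a continuous metric $g\in\mathscr U$ with $|g-g_j|\le\delta_j$ for all $j$. So $g$ satisfies (A$_j$) and (B$_j$) for all $j$. By the former, every causal curve in a chart is forward and backward approximable. By lemma~\ref{lem:approx}(i) and its time reverse, the same holds for every causal curve. Thus $g$ is causally plain.

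Let $\gamma$ be a geodesic, and $I$ a non-trivial interval of parameters. We must find a subinterval on which $\gamma$ is null. In a chart, all causal curves between two nearby points stay near those points. So after shrinking $I$ we may assume that $\gamma|_I$ is a maximizer in one of the charts. If its length is $0$, it is null. Otherwise, by some (B$_j$), it is caught by a copy $\Phi$ of some $h_{1,\lambda}$. By~\eqref{eq:small2} the metric $\rho^{-2}\Phi^*g$ satisfies~\eqref{eq:close}. The subarc of $\gamma$ between the gates stays in $\Phi(B_{30})$, and is a maximizer there. By lemma~\ref{lem:force} it contains the null segment $\Phi(\sigma)$, as required.
\end{proof}

\begin{remark}
The construction gives no prescribed modulus of continuity for $g$, because the size of each trap is chosen after its amplitude.
\end{remark}

The null segments depend on the careful choice~\eqref{eq:small2}. If we ask only that geodesics come arbitrarily close to being null, then the behaviour is typical.

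\begin{corollary}
\label{cor:generic}
Let $\mathscr G$ be the set of continuous metrics on $\R^{1+d}$ with $\|g-\eta\|_\infty<1/4$, equipped with the supremum norm.

Then a residual set of $g\in\mathscr G$ are causally plain and have no strictly timelike geodesic.
\end{corollary}
\begin{proof}
Take $O_j=\R^{1+d}$, $K_j=\overline{B_j}$, and $\ell_j=1/j$. Let $\mathscr G_j$ be the interior of the set of $g\in\mathscr G$ which satisfy (A$_j$), and for which $q_g<1/j$ on a set of times of positive measure along each weak maximizer in $K_j$ of length at least $\ell_j$.

Smooth metrics are dense in $\mathscr G$. Given one, lemma~\ref{lem:step}(a) provides an arbitrarily close smooth metric $g'$, for any $\beta_0$. A curve caught by one of the copies has speed greater than $\tanh\beta_0$, in the coordinates of that copy, on a set of times of positive measure. At these times $q_{\tilde g}\le C(1-\tanh^2\beta_0)+5\|\tilde g-g'\|_\infty$, where $C$ depends only on $d$. If $\beta_0$ is large, lemmas~\ref{lem:array}(iii), \ref{lem:approx}, and~\ref{lem:open} therefore show that $g'\in\mathscr G_j$. So each $\mathscr G_j$ is open and dense.

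A metric in $\bigcap_j\mathscr G_j$ is causally plain by (A$_j$). It has no strictly timelike geodesic, since a short subarc of one would be a maximizer of positive length along which $q_g$ is bounded away from $0$.
\end{proof}

\end{document}
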